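\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\Inorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}

\title[Product formulae from single-site oscillations]{Trotter product formulae for quantum lattice systems from single-site oscillations}
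\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bachmann and Lange that Suzuki's product formulae of every order approximate the dynamics of an infinite quantum lattice system, in norm on almost local observables, at the same rate as for matrices. The proof uses a single seminorm, a weighted sum of the oscillations of an observable at individual sites. Gr\"onwall's inequality bounds its growth under the exact dynamics, and a Taylor expansion shows that it dominates the error of one time step. The argument also covers interactions with sufficiently fast polynomial decay. For the interactions of the original theorem, it improves the time dependence of the error from exponential to polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Lie--Trotter formula~\cite{Trotter} recovers the exponential of a sum from the exponentials of its terms. For matrices, its symmetric version reads
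\begin{equation*}
\ep{A+B} = \left(\ep{A/2n}\ep{B/n}\ep{A/2n}\right)^n + \caO(n^{-2}),
\end{equation*}
and Suzuki~\cite{Suzuki} constructed longer products for which the error is $\caO(n^{-\alpha})$ with $\alpha$ any even integer. Such products are a basic way of simulating a Hamiltonian evolution by a quantum circuit~\cite{Lloyd}. For a many-body Hamiltonian, however, the constant in the error grows with the number of sites, and the matrix estimate says nothing about the infinite system.

Bachmann and Lange~\cite{BL} showed that the rate survives in infinite volume if the error is measured on a fixed observable. Let $\tau_t$ be the dynamics of a $d$-dimensional lattice system whose Hamiltonian is a sum $H=K_1+\cdots+K_k$ of local Hamiltonians, and let $\sigma_\mu$ be Suzuki's product of order $\alpha$ with time step $\mu$. Their theorem states that
\begin{equation}\label{informal}
\left\Vert \tau_t(O) - (\sigma_{t/n})^n(O)\right\Vert \leq C(O)\,\frac{t^{\alpha+1}\ep{vt}}{n^{\alpha}}
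\end{equation}
for every almost local observable $O$, with $C(O)$ linear in the size of the set around which $O$ is localized. The interactions may have infinite range and involve any number of sites.

The proof in~\cite{BL} differentiates $\sigma_s\circ\tau_{-s}$ repeatedly in infinite volume, which produces long strings in which unbounded derivations alternate with automorphisms. These are controlled on a scale of Banach spaces of interactions. One needs a Lieb-Robinson bound for each of the $k+1$ dynamics, and two propositions that make automorphisms and derivations act on the scale, each with a loss in the decay rate.

In this paper we prove the same theorem, Theorem~\ref{thm:main} below, without this apparatus. We work in a finite volume, where all maps are matrices. Let $\bbE_x$ be the normalized partial trace at the site $x$, fix a site $z$, and set
\begin{equation*}
\Vert A\Vert_* = \sum_x (1+\dist(x,z))^{d(\alpha+1)}\,\Vert A-\bbE_x(A)\Vert.
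\end{equation*}
Then, with constants that do not depend on the volume,
\begin{equation}\label{two}
\Vert\tau_t(A)\Vert_*\leq \ep{v|t|}\Vert A\Vert_*,\qquad
\Vert\tau_\mu(A)-\sigma_\mu(A)\Vert\leq C|\mu|^{\alpha+1}\Vert A\Vert_*,
\end{equation}
and~\eqref{informal} follows by summing over the $n$ steps. The first inequality is a Lieb-Robinson bound~\cite{LR} in a form that follows directly from Gr\"onwall's inequality. The second rests on two observations. Firstly, the Taylor remainder of $\sigma_\mu$ can be written with all automorphisms to the left of all derivations, so that the automorphisms drop out of the norm. An observable on $l$ sites therefore suffers an error $\caO((l\mu)^{\alpha+1})$. Secondly, if the sites are numbered by their distance to $z$, then every observable is, up to a scalar, a sum of terms $A_l$ supported on the first $l$ sites, with $\Vert A_l\Vert\leq\Vert A-\bbE_{x_l}(A)\Vert$. This is why one seminorm, which only tests one site at a time, controls a remainder of arbitrary order.

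Each ingredient has a history. The sum of single-site oscillations is the triple norm of interacting particle systems~\cite{Liggett}, used for quantum spins by Majewski and Zegarlinski~\cite{MZ}. Propagation bounds based on single-site commutators appear in~\cite[Section~6.2.1]{BR} and~\cite{NS}, and the former also contains the classical count of nested commutators. Decomposing an observable with conditional expectations is standard, see~\cite{NSY,BL}. The scheme~\eqref{two}, in which only the exact dynamics has to be stable in the stronger norm, is that of M\"obus~\cite{Moebus}, who applies it to bosonic systems. Bounds for higher order formulae in terms of products of generators acting on a fixed vector are also found in~\cite{BFHJY}. Our contribution is the choice of a seminorm for which both halves of the scheme are elementary on a lattice.

We mention some related bounds that are uniform in the volume. Childs et al.~\cite{CSTWZ} treat local observables by restricting the product formula to a light cone that grows with the required accuracy. For geometrically local Hamiltonians and an observable supported in $X$, Trivedi and Cirac~\cite{TC} obtain the error $\caO(|X|^2t^{d+\alpha+1}n^{-\alpha})$ by combining a Lieb-Robinson bound with the local error representation of~\cite{CS}. Their dependence on time is better than ours, but the hypotheses are narrower than those of~\cite{BL}. Closer in spirit are~\cite{FFF,APTH}, where the error of low order formulae is bounded in the normalized Hilbert-Schmidt norm in terms of the Majorana degree or the Pauli weight of the observable. In~\cite{APTH} the weight is kept under control by dissipation.

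None of these results is used below. The proof of the theorem ends with Section~\ref{sec:order}, and Section~\ref{sec:simulation} contains two extensions.

\section{Setting}\label{sec:setting}

Let $\Gamma$ be a graph with graph distance $\dist$. We assume that there are $d\geq1$ and $\omega\geq 1$ such that every ball of radius $\rho\geq0$ has at most
\begin{equation*}
V(\rho):=\omega(1+\rho)^d
\end{equation*}
sites. This follows by summation from the bound on spheres assumed in~\cite{BL}. The letters $X,Y,Z,\Lambda$ denote non-empty finite subsets of $\Gamma$, and $D(X)$ is the diameter of $X$, so that $|X|\leq V(D(X))$. If the sites of any subset of $\Gamma$ are listed as $x_1,x_2,\ldots$ in order of non-decreasing distance to a site $z$, then
\begin{equation}\label{counting}
l\leq V(\dist(x_l,z)).
\end{equation}

Every site carries a finite dimensional Hilbert space $\caH_x$, and $\caA_X$ is the algebra of operators on $\bigotimes_{x\in X}\caH_x$, with $\caA_\varnothing$ the scalars. The quasi-local algebra $\caA$ is the norm completion of the union of the $\caA_X$.

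\subsection{Interactions and almost local observables}

An \emph{interaction} $\Phi$ assigns a self-adjoint $\Phi(X)\in\caA_X$ to each $X$. We fix $0<p\leq1$ and write $\xi_b(\rho)=\ep{-b\rho^p}$ for $b>0$. The following classes are those of~\cite{BL}.

\begin{defn}
Let $D_Z(X):=D(X)+\dist(X,Z)$ and
\begin{equation*}
\Inorm{\Phi}_b:=\sup_{x\in\Gamma}\sum_{X\ni x}\frac{\Vert\Phi(X)\Vert}{\xi_b(D(X))},\qquad
\Inorm{\Psi}_{b,Z}:=\sup_{x\in\Gamma}\sum_{X\ni x}\frac{\Vert\Psi(X)\Vert}{\xi_b(D_Z(X))}.
\end{equation*}
We write $\Phi\in\caB_b$ if $\Inorm{\Phi}_b<\infty$. The set $\caL_b(Z)$ of \emph{almost local observables} consists of the sums $O=\sum_X\Psi(X)$ with $\Inorm{\Psi}_{b,Z}<\infty$, and $\Psi$ is said to be \emph{associated with} $O$.
\end{defn}

These norms dominate all polynomial moments, because
\begin{equation*}
M_{\nu,b}:=\sup_{\rho\geq0}V(\rho)^\nu\xi_b(\rho)
\end{equation*}
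is finite. In particular, the next lemma shows that the sum defining $O$ converges absolutely.

\begin{lemma}\label{lem:moments}
For all $\nu\geq0$,
\begin{equation*}
\sum_X|X|\,V(D(X))^\nu\,\Vert\Psi(X)\Vert\leq 2M_{\nu+2,b}\,|Z|\,\Inorm{\Psi}_{b,Z}.
\end{equation*}
\end{lemma}
\begin{proof}
If $x\in X$, then both $D(X)$ and $\dist(x,Z)$ are at most $D_Z(X)$. Hence the left hand side equals
\begin{equation*}
\sum_{x\in\Gamma}\sum_{X\ni x}V(D(X))^\nu\Vert\Psi(X)\Vert
\leq M_{\nu+2,b}\,\Inorm{\Psi}_{b,Z}\sum_{x\in\Gamma}V(\dist(x,Z))^{-2}.
\end{equation*}
By~\eqref{counting}, the last sum is at most $|Z|\sum_{l\geq1}l^{-2}\leq 2|Z|$.
\end{proof}

An interaction defines the Hamiltonians $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$ and the automorphisms $\tau^\Lambda_t(A)=\ep{\ii tH_\Lambda}A\ep{-\ii tH_\Lambda}$. For $\Phi\in\caB_b$, the infinite volume dynamics is
\begin{equation}\label{limit}
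\tau^\Phi_t(A):=\lim_{\Lambda\nearrow\Gamma}\tau_t^\Lambda(A)\qquad(A\in\caA).
\end{equation}
The existence of this norm limit is classical, and Appendix~\ref{app} derives it in a few lines from the estimates below. Since automorphisms are isometric, any finite composition of such dynamics is likewise the pointwise limit of its finite volume versions.

\subsection{Oscillations and their propagation}

Let $\bbE_x(A)=\int UAU^*\,dU$, where $dU$ is the Haar probability measure on the unitaries of $\caH_x$. The maps $\bbE_x$ are commuting contractions, and $\bbE_x$ projects $\caA_X$ onto $\caA_{X\setminus\{x\}}$. The \emph{oscillation} of $A$ at $x$ is
\begin{equation*}
\osc_x(A):=\Vert A-\bbE_x(A)\Vert.
\end{equation*}
It is at most $2\Vert A\Vert$, and it vanishes if $A\in\caA_X$ and $x\notin X$.

\begin{lemma}\label{lem:osc}
Let $A\in\caA_\Lambda$.
\begin{enumerate}
\item[(i)] For any enumeration $x_1,\ldots,x_N$ of $\Lambda$, there are $A_l\in\caA_{\{x_1,\ldots,x_l\}}$ with $\Vert A_l\Vert\leq\osc_{x_l}(A)$ such that $A-\sum_{l=1}^N A_l$ is a scalar.
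\item[(ii)] If $B\in\caA_Y$, then $\Vert[B,A]\Vert\leq2\Vert B\Vert\sum_{y\in Y}\osc_y(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any distinct sites $x_1,\ldots,x_N$, we have the telescopic identity
\begin{equation*}
A-\bbE_{x_1}\cdots\bbE_{x_N}(A)=\sum_{l=1}^NA_l,\qquad
A_l:=\bbE_{x_{l+1}}\cdots\bbE_{x_N}\big(A-\bbE_{x_l}(A)\big),
\end{equation*}
and $\Vert A_l\Vert\leq\osc_{x_l}(A)$. If the sites enumerate $\Lambda$, this is~(i). If they enumerate $Y$, then $B$ commutes with $\bbE_{x_1}\cdots\bbE_{x_N}(A)$, which gives~(ii).
\end{proof}

A \emph{weight} is a non-decreasing function $w:[0,\infty)\to[1,\infty)$ such that $w(\rho+\rho')\leq w(\rho)w(\rho')$. The main theorem only needs the weights $V^q$ with $q\in\bbN$. For a weight $w$ and a site $z$, let
\begin{align*}
\Vert A\Vert_{w,z}&:=\sum_{x\in\Gamma}w(\dist(x,z))\osc_x(A),\\
J_w(\Phi)&:=\sup_{x\in\Gamma}\sum_{X\ni x}|X|\,w(D(X))\,\Vert\Phi(X)\Vert.
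\end{align*}
Directly from the definitions, we have $J_{V^q}(\Phi)\leq M_{q+1,b}\Inorm{\Phi}_b$ and
\begin{equation}\label{initial}
\Vert A\Vert_{w,z}\leq2|X|\,w(D(X))\,\Vert A\Vert\qquad(A\in\caA_X,\ z\in X).
\end{equation}

\begin{prop}\label{prop:stability}
If $J_w(\Phi)<\infty$, then for all $A\in\caA_\Lambda$, $z\in\Gamma$ and $t\in\bbR$,
\begin{equation*}
\Vert\tau_t^\Lambda(A)\Vert_{w,z}\leq\ep{4J_w(\Phi)|t|}\,\Vert A\Vert_{w,z}.
\end{equation*}
\end{prop}
\begin{proof}
Changing the sign of $\Phi$ if necessary, we assume $t\geq0$. We write $A_s=\tau^\Lambda_s(A)$. If $\tilde\tau$ is the dynamics of another Hamiltonian $\widetilde H$, then integrating the derivative of $s\mapsto\tilde\tau_{t-s}(A_s)$ gives Duhamel's bound
\begin{equation}\label{Duhamel}
\Vert A_t-\tilde\tau_t(A)\Vert\leq\int_0^t\Vert[H_\Lambda-\widetilde H,A_s]\Vert\,ds.
\end{equation}
Fix $x\in\Lambda$ and let $\widetilde H$ be $H_\Lambda$ with all terms $\Phi(X)$, $X\ni x$, removed. Then $\tilde\tau_t$ commutes with $\bbE_x$, so it preserves $\osc_x$. Since $\osc_x$ is a seminorm bounded by $2\Vert\cdot\Vert$, \eqref{Duhamel} and Lemma~\ref{lem:osc}(ii) yield
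\begin{equation*}
\osc_x(A_t)\leq\osc_x(A)+4\int_0^t\sum_{X\ni x}\Vert\Phi(X)\Vert\sum_{y\in X}\osc_y(A_s)\,ds.
\end{equation*}
We multiply by $w(\dist(x,z))$, which is at most $w(D(X))\,w(\dist(y,z))$ when $x,y\in X$, and sum over $x\in\Lambda$. For fixed $y$ and $X\ni y$ there are at most $|X|$ choices of $x$. Hence
\begin{equation*}
\Vert A_t\Vert_{w,z}\leq\Vert A\Vert_{w,z}+4J_w(\Phi)\int_0^t\Vert A_s\Vert_{w,z}\,ds,
\end{equation*}
and Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{The error of a single step}\label{sec:step}

From now on, $\Phi\in\caB_{b'}$ and $\Phi_j\in\caB_{b_j}$, $j=1,\ldots,k$, are interactions whose Hamiltonians satisfy
\begin{equation}\label{splitting}
H_\Lambda=\sum_{j=1}^kK_{j,\Lambda}
\end{equation}
for all $\Lambda$. We denote their dynamics by $\tau=\tau^\Phi$ and $\tau^j=\tau^{\Phi_j}$, and we set
\begin{equation*}
\caN:=\max\big\{\Inorm{\Phi}_{b'},\Inorm{\Phi_1}_{b_1},\ldots,\Inorm{\Phi_k}_{b_k}\big\}.
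\end{equation*}

\begin{defn}
A \emph{product formula} is a family of automorphisms
\begin{equation*}
\sigma_\mu=\tau^{j_1}_{c_1\mu}\circ\cdots\circ\tau^{j_L}_{c_L\mu}\qquad(\mu\in\bbR)
\end{equation*}
with fixed $j_l\in\{1,\ldots,k\}$ and $c_l\in\bbR$. It has \emph{order} $\alpha\in\bbN$ if its finite volume versions satisfy $\sigma^\Lambda_\mu-\tau^\Lambda_\mu=\caO(\mu^{\alpha+1})$ as $\mu\to0$, as linear maps on $\caA_\Lambda$.
\end{defn}

No uniformity in $\Lambda$ is required here, so the order is a statement about matrices. The purpose of this section is to turn it into a uniform bound. Given a product formula of order $\alpha$, we write $\Phi_0=\Phi$ and
\begin{equation*}
q:=\alpha+1,\qquad w:=V^q,\qquad J:=\max_{0\leq j\leq k}J_w(\Phi_j),\qquad\Upsilon:=1+\sum_{l=1}^L|c_l|.
\end{equation*}
For the rest of the section we fix $\Lambda$ and omit it from the notation. The generators on $\caA_\Lambda$ are $\delta^0=\ii[H_\Lambda,\cdot\,]$ and $\delta^j=\ii[K_{j,\Lambda},\cdot\,]$.

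\begin{lemma}\label{lem:words}
Let $X\subset\Lambda$ and $A\in\caA_X$. For $0\leq h\leq q$ and any $i_1,\ldots,i_h\in\{0,\ldots,k\}$,
\begin{equation*}
\Vert\delta^{i_1}\cdots\delta^{i_h}(A)\Vert\leq(2J|X|)^h\Vert A\Vert.
\end{equation*}
\end{lemma}
\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. The observable $\delta^{i_h}(A)$ is the sum of the terms $\ii[\Phi_{i_h}(Y),A]$ over the sets $Y\subset\Lambda$ that meet $X$. Such a term is supported on at most $|X|+|Y|-1\leq|X||Y|$ sites. By the induction hypothesis,
\begin{equation*}
\Vert\delta^{i_1}\cdots\delta^{i_h}(A)\Vert\leq\sum_{x\in X}\sum_{Y\ni x}(2J|X||Y|)^{h-1}\,2\Vert\Phi_{i_h}(Y)\Vert\,\Vert A\Vert.
\end{equation*}
The claim follows because $|Y|^{h-1}\leq w(D(Y))$.
\end{proof}

\begin{prop}\label{prop:step}
Let $\sigma$ be a product formula of order $\alpha$. For all $A\in\caA_\Lambda$, $z\in\Gamma$ and $\mu\geq0$,
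\begin{equation*}
\Vert\tau_\mu(A)-\sigma_\mu(A)\Vert\leq\frac{(2\Upsilon J\mu)^q}{q!}\,\Vert A\Vert_{w,z}.
\end{equation*}
\end{prop}
\begin{proof}
We switch on the factors of $\sigma_\mu$ one after the other. Let $\gamma_0=\id$, and for $l-1<u\leq l$ let
\begin{equation*}
\gamma_u:=\tau^{j_1}_{c_1\mu}\circ\cdots\circ\tau^{j_{l-1}}_{c_{l-1}\mu}\circ\tau^{j_l}_{(u-l+1)c_l\mu},\qquad\delta(u):=c_l\delta^{j_l}.
\end{equation*}
Then $\gamma_u$ is an isometry, $\gamma_L=\sigma_\mu$, and $\gamma_u=\id+\mu\int_0^u\gamma_{u'}\delta(u')\,du'$. Iterating this equation $q$ times gives the Dyson expansion
\begin{equation}\label{Dyson}
\sigma_\mu=P(\mu)+\mu^q\int_{0\leq u_1\leq\cdots\leq u_q\leq L}\gamma_{u_1}\,\delta(u_1)\cdots\delta(u_q)\,d^qu,
\end{equation}
where $P$ is a polynomial of degree less than $q$. The last term is $\caO(\mu^q)$, so $P$ is the Taylor polynomial of $\sigma_\mu$ at $0$. The same expansion applies to $\tau_\mu$, with a single factor generated by $\delta^0$, and it has the same $P$ because $\sigma$ has order $q-1$. Thus $\tau_\mu-\sigma_\mu$ is the difference of the two remainders. By Lemma~\ref{lem:words}, every $B\in\caA_X$ with $X\subset\Lambda$ satisfies
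\begin{equation}\label{local step}
\Vert(\tau_\mu-\sigma_\mu)(B)\Vert\leq\mu^q\,\frac{1+(\sum_l|c_l|)^q}{q!}\,(2J|X|)^q\Vert B\Vert\leq\frac{(2\Upsilon J\mu)^q}{q!}\,|X|^q\Vert B\Vert.
\end{equation}

Now list the sites of $\Lambda$ by non-decreasing distance to $z$, and decompose $A$ as in Lemma~\ref{lem:osc}(i). The map $\tau_\mu-\sigma_\mu$ annihilates scalars, and~\eqref{local step} applies to $A_l$ with $|X|=l$. It remains to note that, by~\eqref{counting},
\begin{equation*}
\sum_ll^q\Vert A_l\Vert\leq\sum_lV(\dist(x_l,z))^q\osc_{x_l}(A)=\Vert A\Vert_{w,z}.\qedhere
\end{equation*}
\end{proof}

\section{Arbitrary order}\label{sec:order}

\subsection{Time reversal and Suzuki's recursion}

Fix an odd integer $r=2\ell+1\geq3$. For $a\in\bbN$, let
\begin{equation*}
s_a:=\frac{1}{2\ell-(2\ell)^{1/(2a+1)}},\qquad\tilde s_a:=1-2\ell s_a=-(2\ell)^{1/(2a+1)}s_a,
\end{equation*}
so that
\begin{equation}\label{coefficients}
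2\ell s_a+\tilde s_a=1,\qquad2\ell s_a^{2a+1}+\tilde s_a^{2a+1}=0.
\end{equation}
With the indexing of~\cite{BL}, Suzuki's product formulae are
\begin{align*}
\sigma^{(1)}_\mu=\sigma^{(2)}_\mu&:=\tau^1_{\mu/2}\circ\cdots\circ\tau^k_{\mu/2}\circ\tau^k_{\mu/2}\circ\cdots\circ\tau^1_{\mu/2},\\
\sigma^{(2a+1)}_\mu=\sigma^{(2a+2)}_\mu&:=\big(\sigma^{(2a)}_{s_a\mu}\big)^\ell\circ\sigma^{(2a)}_{\tilde s_a\mu}\circ\big(\sigma^{(2a)}_{s_a\mu}\big)^\ell.
\end{align*}
Each of them is a palindrome in its factors, and hence \emph{time-reversal symmetric}:
\begin{equation}\label{reversal}
\sigma^{(m)}_{-\mu}\circ\sigma^{(m)}_\mu=\id.
\end{equation}
The following lemma is due to Suzuki~\cite{Suzuki}, and we include the proof.

\begin{lemma}\label{lem:Suzuki}
For every $a\in\bbN$, the product formula $\sigma^{(2a-1)}=\sigma^{(2a)}$ has order $2a$.
\end{lemma}
\begin{proof}
We work in a finite volume, where all maps are analytic in $\mu$. If $\sigma$ has order $h-1$, then $\sigma_\mu=\tau_\mu+\mu^hE+\caO(\mu^{h+1})$ for some linear map $E$. Since $\tau$ is a group and $\tau_\mu=\id+\caO(\mu)$, any real numbers $\theta_1,\ldots,\theta_N$ satisfy
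\begin{equation}\label{composition}
\sigma_{\theta_1\mu}\circ\cdots\circ\sigma_{\theta_N\mu}=\tau_{(\theta_1+\cdots+\theta_N)\mu}+(\theta_1^h+\cdots+\theta_N^h)\mu^hE+\caO(\mu^{h+1}).
\end{equation}
If $h$ is even and $\sigma$ satisfies~\eqref{reversal}, the choice $(\theta_1,\theta_2)=(-1,1)$ shows that $E=0$. So a symmetric formula of odd order also has the next even order. Now $\sigma^{(1)}$ has order $1$ by~\eqref{splitting}, hence order $2$. If $\sigma^{(2a)}$ has order $2a$, then~\eqref{composition} with $h=2a+1$ and~\eqref{coefficients} show that $\sigma^{(2a+1)}$ has order $2a+1$, hence order $2a+2$.
\end{proof}

\subsection{The approximation theorem}

We can now prove Theorem~4.2 of~\cite{BL}, which contains their Theorem~3.1 as the case $m=1$.

\begin{thm}\label{thm:main}
Let $m\in\bbN$, and let $\alpha=m$ if $m$ is even and $\alpha=m+1$ if $m$ is odd. The family $\sigma^{(m)}$ is time-reversal symmetric. For $t\geq0$ and $n\in\bbN$, let $\pi^{(m)}_{t,n}:=\big(\sigma^{(m)}_{t/n}\big)^n$. For every $b>0$ there are constants $C,c>0$ such that, for every finite $Z$ and every $O\in\caL_b(Z)$ with associated interaction $\Psi$,
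\begin{equation}\label{main}
\left\Vert\tau^\Phi_t(O)-\pi^{(m)}_{t,n}(O)\right\Vert\leq C\,\Inorm{\Psi}_{b,Z}\,\caN^{\alpha+1}\,|Z|\,\frac{t^{\alpha+1}\ep{vt}}{n^\alpha},\qquad v=c\,\caN.
\end{equation}
Apart from the fixed parameters $\omega,d,p$, the constants $C$ and $c$ depend only on $b,b',b_1,\ldots,b_k,k,r$ and $m$.
\end{thm}
\begin{proof}
The symmetry is~\eqref{reversal}. By Lemma~\ref{lem:Suzuki}, $\sigma=\sigma^{(m)}$ has order $\alpha$, and we use the notation $q,w,J,\Upsilon$ of Section~\ref{sec:step}. Let $\mu=t/n$. We first consider $A\in\caA_X$, pick $z\in X$, and work in a finite volume $\Lambda\supset X$. In the telescopic sum
\begin{equation*}
\tau_t(A)-(\sigma_\mu)^n(A)=\sum_{l=0}^{n-1}(\sigma_\mu)^{n-1-l}\,(\tau_\mu-\sigma_\mu)\big(\tau_{l\mu}(A)\big),
\end{equation*}
the powers of $\sigma_\mu$ are isometries. Proposition~\ref{prop:step} therefore gives
\begin{equation}\label{telescopic}
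\Vert\tau_t(A)-(\sigma_\mu)^n(A)\Vert\leq\frac{(2\Upsilon Jt)^q}{q!\,n^\alpha}\sup_{0\leq s\leq t}\Vert\tau_s(A)\Vert_{w,z}.
\end{equation}
By Proposition~\ref{prop:stability} and~\eqref{initial}, the supremum is at most $2\ep{4Jt}|X|V(D(X))^q\Vert A\Vert$. The resulting bound does not depend on $\Lambda$, so it holds in infinite volume. We apply it to each $A=\Psi(X)$ and sum over $X$ with Lemma~\ref{lem:moments}:
\begin{equation*}
\left\Vert\tau^\Phi_t(O)-\pi^{(m)}_{t,n}(O)\right\Vert\leq4M_{q+2,b}\,|Z|\,\Inorm{\Psi}_{b,Z}\,\frac{(2\Upsilon Jt)^q\,\ep{4Jt}}{q!\,n^\alpha}.
\end{equation*}
This is~\eqref{main}, since $J\leq M_{q+1,b_*}\caN$ with $b_*=\min\{b',b_1,\ldots,b_k\}$, and $\Upsilon$ depends only on $k,r,m$.
\end{proof}

\begin{rem}
(i) The factor $\caN$ in $v$ is not displayed in the statement in~\cite{BL}. It is present in the proof there, where $v$ is built from Lieb-Robinson constants that are proportional to the interaction norms. Remark~\ref{rem:necessary} shows that $v$ must depend on $\caN$.

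(ii) The proof applies to any product formula of order $\alpha$. It uses Proposition~\ref{prop:stability} only for $\Phi$, so one may take $v=4J_w(\Phi)$, whatever the decomposition~\eqref{splitting} and the number of factors.
\end{rem}

\section{Quantum simulation: Long times and long range interactions}\label{sec:simulation}

\subsection{Long times}

The depth of the circuit $\pi^{(m)}_{t,n}$ is proportional to $n$, and~\eqref{main} asks for $n$ exponentially large in $t$. A second choice of weight shows that a polynomial is enough.

\begin{cor}\label{cor:poly}
In~\eqref{main}, the factor $\ep{vt}$ can be replaced by $(1+\caN t)^{d(\alpha+2)/p}$, at the cost of changing $C$.
\end{cor}
\begin{proof}
Only the estimate of the supremum in~\eqref{telescopic} changes. Let $A\in\caA_X$ with $\Vert A\Vert=1$, let $z\in X$ and $0\leq s\leq t$. With $\beta=b'/2$, the function $1/\xi_\beta$ is a weight, and $J':=J_{1/\xi_\beta}(\Phi)\leq M_{1,\beta}\caN$. Define $R\geq0$ by $\frac{\beta}{2}R^p=4J't+\beta D(X)^p$. For this weight, Proposition~\ref{prop:stability} and~\eqref{initial} give
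\begin{equation*}
\osc_x(\tau_s(A))\leq2|X|\,\frac{\xi_\beta(\dist(x,z))}{\xi_{\beta/2}(R)},
\end{equation*}
which is at most $2|X|\xi_{\beta/2}(\dist(x,z))$ if $\dist(x,z)>R$. At the remaining sites, of which there are at most $V(R)$, we bound the oscillation by $2$. With $w=V^q$ and~\eqref{counting}, we obtain
\begin{equation*}
\Vert\tau_s(A)\Vert_{w,z}\leq2V(R)^{q+1}+4|X|M_{q+2,\beta/2}.
\end{equation*}
Since $1+R\leq C(1+\caN t)^{1/p}(1+D(X))$, this is at most
\begin{equation*}
C(1+\caN t)^{d(q+1)/p}\,|X|\,V(D(X))^{q+1}.
\end{equation*}
We conclude as before, using Lemma~\ref{lem:moments} with $\nu=q+1$.
\end{proof}

\begin{rem}\label{rem:necessary}
The factor $\ep{vt}$ cannot be dropped altogether. It follows that $v$ must depend on $\caN$: otherwise, multiplying all interactions by $\lambda$, dividing $t$ by $\lambda$ and letting $\lambda\to\infty$ would give~\eqref{main} with $v=0$.

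For an example with $m=1$ and $k=3$, take $N$ consecutive sites of a spin-$\frac12$ chain, with Pauli matrices $\mathsf X,\mathsf Z$. Let $G=\frac16\mathsf X-\frac13\mathsf Z$ have eigenvalues $\pm g$ and unit eigenvectors $\psi_\pm$. Let $T$ exchange $\psi_+^{\otimes N}$ and $\psi_-^{\otimes N}$ and vanish on their orthogonal complement. We choose $\mu=(Nn)^{-1/3}$, $t=n\mu$ and
\begin{equation*}
H=T/t,\qquad K_1=\sum_{x=1}^N\mathsf X_x,\qquad K_2=\sum_{x=1}^N\mathsf Z_x,\qquad K_3=H-K_1-K_2.
\end{equation*}
Then $t^3/n^2=1/N$, and $\caN\leq3$ once $n$ is large enough. By the Baker-Campbell-Hausdorff formula, $\sigma^{(1)}_\mu$ is conjugation by a unitary $1+\ii\mu^3(NT+\sum_xG_x)+\caO(\mu^4)$. Hence $\pi^{(1)}_{t,n}$ tends, as $n\to\infty$, to conjugation by $\exp\big(\ii T+\ii N^{-1}\sum_xG_x\big)$, whereas $\tau_t$ is conjugation by $\ep{\ii T}$. On the invariant span of $\psi_\pm^{\otimes N}$, the operator $T$ acts as $\mathsf X$, and both $N^{-1}\sum_xG_x$ and $G_1$ act as $g\mathsf Z$. The limiting error for $O=G_1$ is thus at least
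\begin{equation*}
g\,\big\Vert\ep{\ii\mathsf X}\mathsf Z\ep{-\ii\mathsf X}-\ep{\ii(\mathsf X+g\mathsf Z)}\mathsf Z\ep{-\ii(\mathsf X+g\mathsf Z)}\big\Vert.
\end{equation*}
This number is independent of $N$, and it is positive because only the second matrix has a component along $\mathsf X$. With $v=0$, \eqref{main} would bound it by $C/N$.
\end{rem}

\subsection{Long range interactions}

The proof of Theorem~\ref{thm:main} uses the decay of the interactions only through $J<\infty$, and that of the observable only through the sum in Lemma~\ref{lem:moments}. It therefore shows that, whenever $J<\infty$,
\begin{equation*}
\left\Vert\tau^\Phi_t(O)-\pi^{(m)}_{t,n}(O)\right\Vert\leq\frac{2(2\Upsilon Jt)^q\,\ep{4Jt}}{q!\,n^\alpha}\sum_X|X|\,V(D(X))^q\,\Vert\Psi(X)\Vert
\end{equation*}
for every $O=\sum_X\Psi(X)$ for which the sum on the right is finite. For example, suppose that the $\Phi_j$ consist of uniformly bounded on-site terms and of two-body terms that are $\caO(\dist(x,y)^{-\eta})$. By~\eqref{counting}, $J$ is finite if $\eta>d(\alpha+2)$. The full rate $n^{-\alpha}$ then holds for all local observables, with no truncation of the interaction.

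\appendix
\section{The infinite volume limit}\label{app}

For completeness, we show that~\eqref{limit} follows from Proposition~\ref{prop:stability}. The hypothesis below holds with $w=V^q$ for all interactions considered in this paper.

\begin{prop}
Suppose that $J_w(\Phi)<\infty$ for an unbounded weight $w$. Then the limit~\eqref{limit} exists for every $A\in\caA$, uniformly for $t$ in compact sets, and defines a strongly continuous group of automorphisms.
\end{prop}
\begin{proof}
By density and isometry we may assume $A\in\caA_X$, and by symmetry $t\geq0$. Let $\Lambda\supset X$ contain the ball of radius $R$ around a site $z$, and let $\Lambda'\supset\Lambda$. By~\eqref{Duhamel} with $\widetilde H=H_{\Lambda'}$ and Lemma~\ref{lem:osc}(ii),
\begin{equation*}
\Vert\tau^\Lambda_t(A)-\tau^{\Lambda'}_t(A)\Vert\leq2\int_0^t\sum_{y\in\Lambda}\osc_y(\tau^\Lambda_s(A))\sum_{Y\ni y,\ Y\not\subset\Lambda}\Vert\Phi(Y)\Vert\,ds.
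\end{equation*}
In every term, $R\leq\dist(y,z)+D(Y)$, so that $w(R)\leq w(\dist(y,z))\,w(D(Y))$. By Proposition~\ref{prop:stability}, the right hand side is at most
\begin{equation*}
\frac{2tJ_w(\Phi)\,\ep{4J_w(\Phi)t}}{w(R)}\,\Vert A\Vert_{w,z},
\end{equation*}
which tends to zero as $R\to\infty$. Hence $\tau_t^\Lambda(A)$ is Cauchy, locally uniformly in $t$. Continuity in $t$, the $*$-homomorphism property and the group law pass to the limit.
\end{proof}

\end{document}
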